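\documentclass[aps,prc,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Model-Independent Bounds on Nuclear Shadowing\\ in Heavy Quarkonium Production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the nuclear modification of $\Upsilon$ production in terms of the parton distributions at the $J/\psi$ scale. The bounds hold for arbitrary nuclear input and are exact for leading-order evolution with full quark--gluon mixing. They follow from a decomposition of the evolution kernel into a short-range part and a part monotonic in $\ln(1/x)$. We obtain a guaranteed minimum reduction of shadowing and of antishadowing between the two scales, and a limit on how much shadowing can disappear. For evolution driven by gluons alone, we show that a monotonic shadowing profile stays monotonic, and weakens, at all scales if the input nucleon gluon rises at least as fast as $x^{-\lambda_*}$, $\lambda_*\simeq0.068$. This exponent cannot be lowered.
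\end{abstract}

\maketitle

Over most of the measured phase space, a nucleus yields fewer quarkonia per nucleon than a free nucleon does. The ratio $S_A=\sigma_{hA}/A\sigma_{hN}$ depends on $x_f$ and on the state produced: at forward rapidity at the LHC, the $\Upsilon(1S)$ is less suppressed than the $J/\psi$ \cite{review}. Absorption \cite{abs}, comovers \cite{com}, coherent energy loss \cite{loss} and shadowing of the parton distributions \cite{PG} have all been invoked, and their shares are still disputed.

In this paper we ask how much of the difference between the two states is forced by $Q^2$ evolution. Liuti and Vogt \cite{LV} evolved an aligned-jet model of shadowing and predicted that both the suppression and the antishadowing enhancement are weaker for the $\Upsilon$. Three kinds of results now support this prediction.
{\em i)} Global fits at next-to-leading order \cite{fits}, and quarkonium calculations based on such fits \cite{calc,KLSS}, reproduce it numerically. They do so within chosen parametrizations, and with a large scale uncertainty for charmonium \cite{KLSS}.
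{\em ii)} Liuti and Cano \cite{LC}, following Qiu \cite{Qiu}, noted that when quarks are neglected, a gluon ratio that grows with $x$ has a positive $Q^2$ slope. This fixes a sign, and only at a scale where the shape of the ratio is already known.
{\em iii)} Leading-order evolution preserves positivity \cite{pos}, so an evolved ratio cannot fall below the smallest input ratio at larger $x$. This guarantees no reduction of shadowing at all.
We know of no bound on the size of the effect that is independent of the nuclear parametrization.

We establish three consequences of the evolution equations. First, the gluon ratio at the $\Upsilon$ scale is bounded by a mixture of the local ratio at the $J/\psi$ scale and the ratio of the {\em numbers} of partons at larger $x$. The mixing weight depends on the free nucleon only. This gives a definite reduction of both shadowing and antishadowing, Eqs.~(\ref{low}) and (\ref{up}). Second, the reduction is limited, Eq.~(\ref{limit}). Third, the sign argument of Ref.~\cite{LC} extends from one scale to all scales under a sharp condition on the nucleon gluon, Eq.~(\ref{lam}). That soft gluon emission counts the partons at larger $x$ is familiar from the double logarithmic approximation \cite{DLA}, and was recently stressed in Ref.~\cite{BP}. Here this picture becomes an inequality for the complete kernel, at any $x$.

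Our statements concern leading-twist shadowing, with leading-order cross sections and evolution. The other nuclear effects listed above are left out, so that the bounds can serve as a reference against which to look for them.

As in Ref.~\cite{LV}, we take the quarkonium yield to be a fixed fraction of the $Q\overline Q$ yield below the open flavor threshold,
\begin{equation}
\frac{d\sigma}{dx_f}\propto\int\frac{dm^2}{x_1+x_2}\sum_{ij}f_i^h(x_1,Q^2)\,f_j^{A}(x_2,Q^2)\,\hat\sigma_{ij}(m^2)\,,
\end{equation}
where $x_1x_2=m^2/s$ and $x_1-x_2=x_f$. Nuclear distributions are per nucleon, and $N$ denotes the free nucleon averaged over the isospin content of the target. With $R_j=f_j^A/f_j^N$,
\begin{equation}
S_A=(1-f)\,\langle R_g(x_2,Q)\rangle+f\,S_{q\bar q}\,. \label{S}
\end{equation}
Here $f$ is the annihilation fraction in $hN$ collisions, the brackets denote an average over the mass window with positive weight, and $S_{q\bar q}$ is a similar average of quark and antiquark ratios. At fixed $x_f$ or rapidity, $x_2$ grows with $m$, so the $\Upsilon$ window in $x_2$ lies above the $J/\psi$ window. The two states are evaluated at $Q_1\sim m_\psi$ and $Q_2\sim m_\Upsilon$. Any choice with $Q_2>Q_1$ is allowed.

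Let $F_g\equiv G=xg$ and $F_q=x\sum(q+\bar q)$. We assume that the input distributions are nonnegative, piecewise continuous and bounded away from $x=0$, and that $G^N>0$ for $x<1$. They vanish above $x=X$, where $X=1$ in most fits and $X\le A$ in general. Define
\begin{equation}
t=\int_{Q_1^2}^{Q_2^2}\frac{dQ^2}{Q^2}\frac{\alpha_s}{2\pi}\,,\qquad
(k*F)(x)=\int_0^\infty du\,k(u)F(xe^u)\,,\qquad z=e^{-u}.
\end{equation}
For a fixed number of flavors $n_f$, the evolution equations \cite{DGLAP} read $\partial_tF_i=\sum_jP_{ij}F_j$. The real emission kernels are
\begin{align}
p_{gg}&=6\varphi(z)\,,\quad \varphi=\frac{(1-z+z^2)^2}{1-z}\,, &
p_{gq}&=\tfrac43\,[1+(1-z)^2]\,,\nonumber\\
p_{qg}&=n_f\,z\,[z^2+(1-z)^2]\,, &
p_{qq}&=\tfrac43\,\frac{z(1+z^2)}{1-z}\,.
\end{align}
The off-diagonal $P_{ij}$ are convolutions with $p_{ij}$. With $\beta_0=11-2n_f/3$, the diagonal ones are
\begin{align}
P_{qq}F&=\int du\,p_{qq}\,[F(xe^u)-F(x)]\,,\nonumber\\
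P_{gg}F&=\int du\Big[p_{gg}F(xe^u)-\frac{6z}{1-z}F(x)\Big]+\frac{\beta_0}{2}F(x)\,.
\end{align}

The kernel $p_{gq}$ increases with $u$, up to the limit $8/3$. The kernel $p_{gg}$ is not monotonic, since
\begin{equation}
\frac{d\ln p_{gg}}{du}=\frac{z\,(1-5z+3z^2)}{(1-z)(1-z+z^2)}\,. \label{slope}
\end{equation}
It has a single minimum, at $z_0=(5-\sqrt{13})/6=0.2324$, where $\varphi=\varphi_0=0.8794$. We write $p_{gg}=h+p_s$, where $h=6\varphi_0$ for $z>z_0$ and $h=p_{gg}$ for $z<z_0$. Then $h$ is the largest nondecreasing function of $u$ below $p_{gg}$, and $6\varphi_0\le h\le6$. The remainder $p_s\ge0$ is confined to $u<1.46$. In these terms
\begin{equation}
P_{gg}F=\int du\,p_s\,[F(xe^u)-F(x)]-\kappa F+h*F\,, \label{split}
\end{equation}
where, using $\varphi=(1-z)^{-1}-2z+z^2-z^3$,
\begin{equation}
\kappa=\frac{11}{2}+\frac{n_f}{3}-6\Big[(1-\varphi_0)\ln\frac1{z_0}+\ln(1-z_0)+2z_0-\frac{z_0^2}{2}+\frac{z_0^3}{3}\Big]=3.379+\frac{n_f}{3}\,.
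\end{equation}
The first term of Eq.~(\ref{split}) generates a process of positive jumps in $u$. The first two terms therefore generate a kernel $T_t$ equal to $e^{-\kappa t}$ times a probability distribution, with mean $\bar u=t\int du\,u\,p_s=2.26\,t$. Likewise, $P_{qq}$ generates a probability distribution in $u$.

We now show that the exact solution for the gluon has the form
\begin{equation}
G(x,Q_2)=T_t*G+H_g*G+H_q*F_q\,,\qquad H_j(u)\ge0\ \text{and nondecreasing in }u\,, \label{dec}
\end{equation}
with the distributions on the right taken at $Q_1$. Treat the generator of $T_t$ and $P_{qq}$ exactly, and iterate in the remaining kernels $h$, $p_{gq}$ and $p_{qg}$. This resembles the expansion in resolved branchings used in backward evolution \cite{Sj}, but with a different split. The three kernels are bounded, so the series converges on any finite range of $u$. The term of order zero is $T_t$. Every other term is a time integral of a convolution of positive kernels. Its last branching produces a gluon, so it contains a factor $h$ or $p_{gq}$. Extended by zero to $u<0$, these functions are nondecreasing, and convolution with a positive kernel preserves that property. This proves Eq.~(\ref{dec}).

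The same series bounds the size of $H_j$:
\begin{equation}
H_j(u)\le c_jB(u)\,,\qquad
B(u)=\sum_{k\ge1}\frac{(6t)^ku^{k-1}}{k!\,(k-1)!}=\sqrt{\frac{6t}{u}}\,I_1\big(2\sqrt{6tu}\big)\,, \label{B}
\end{equation}
where
\begin{equation}
c_g=e^{\zeta-\kappa t}\,,\qquad c_q=\tfrac49\,e^{\zeta}\,,\qquad \zeta=\frac{8n_f}{27\kappa}\,(e^{\kappa t}-1)\,.
\end{equation}
To see this, replace $h$ by $6$ and $p_{gq}$ by $8/3$. Then replace every other factor by $\delta(u)$ times its integral. This can only increase a convolution with a nondecreasing function. The integral of $p_{qg}$ is $2n_f/3$. Call the resulting majorants $\bar H_j$, and put $K=e^{-\kappa t}\delta+\bar H_g$ and $J(u)=\int_0^uK$, including the $\delta$ function. They vanish at $t=0$ and obey
\begin{equation}
\partial_t\bar H_g=6J-\kappa\bar H_g+\tfrac23n_f\bar H_q\,,\qquad \partial_t\bar H_q=\tfrac83J\,.
\end{equation}
The first equation gives $\bar H_g\ge e^{-\kappa t}\int_0^t6J\,dt'$, so that $\bar H_q\le\frac49e^{\kappa t}\bar H_g$. Hence $\partial_tK\le6J+(\partial_t\zeta-\kappa)K$. Iterating this inequality yields $K\le e^{\zeta-\kappa t}(\delta+B)$, and Eq.~(\ref{B}) follows for both $j$.

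To compare nucleus and nucleon we need the parton numbers at $Q_1$ and one weight,
\begin{equation}
n_j(x)=\int_x^X\frac{dx'}{x'}F_j(x',Q_1)\,,\qquad \bar R_j=\frac{n_j^A}{n_j^N}\,,\qquad
\theta=\frac{(T_t*G^N)(x)}{G^N(x,Q_2)}<1\,.
\end{equation}
If $G^N(x',Q_1)\le G^N(x,Q_1)$ for $x'>x$, then
\begin{equation}
\theta\le e^{-\kappa t}\,\frac{G^N(x,Q_1)}{G^N(x,Q_2)}\,, \label{theta}
\end{equation}
so the weight is controlled by the scaling violation of the free nucleon. Our main result is that, for any nuclear input and any numbers $a\le b$,
\begin{equation}
R_g(x,Q_2)\ \ge\ \theta\,a+(1-\theta)\,b-\epsilon\,. \label{low}
\end{equation}
The term $\epsilon$ vanishes if $R_g\ge a$ and $\bar R_g,\bar R_q\ge b$ at $Q_1$ for all $x'\ge x$. In general, with $\ell=\ln(X/x)$ and $[y]_+=\max(y,0)$,
\begin{gather}
\epsilon=\frac{e^{-\kappa t}\epsilon_0+B(\ell)\,(c_g\epsilon_g+c_q\epsilon_q)}{G^N(x,Q_2)}\,,\nonumber\\
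\epsilon_0=\sup_{x'\ge x}\,[aG^N-G^A]_+\,,\qquad \epsilon_j=\sup_{x'\ge x}\,[b\,n_j^N-n_j^A]_+\,. \label{eps}
\end{gather}
These are absolute deficits rather than ratios. The poorly known region of large $x'$, where there are few partons, therefore contributes little.

For the proof, apply Eq.~(\ref{dec}) to $D_j=F_j^A-bF_j^N$. The left side is $G^N(x,Q_2)[R_g(x,Q_2)-b]$. Since $D_g=(G^A-aG^N)-(b-a)G^N$, the first term on the right satisfies
\begin{equation}
T_t*D_g\ge-e^{-\kappa t}\epsilon_0-(b-a)\,\theta\,G^N(x,Q_2)\,.
\end{equation}
A nonnegative, nondecreasing function is a positive superposition of steps, $H_j(u)=\int_{[0,u]}dH_j(w)$, and each step counts the partons above $xe^w$. Therefore
\begin{equation}
H_j*D_j=\int_{[0,\ell]}dH_j(w)\,\big[n_j^A-b\,n_j^N\big](xe^w)\ \ge\ -\epsilon_jH_j(\ell)\,.
\end{equation}
Adding the three terms and using Eq.~(\ref{B}) gives Eq.~(\ref{low}). The same steps with the signs reversed give, for $a\ge b$,
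\begin{equation}
R_g(x,Q_2)\ \le\ \theta\,a+(1-\theta)\,b+\epsilon'\,, \label{up}
\end{equation}
where $\epsilon'$ is Eq.~(\ref{eps}) with the signs inside the brackets reversed. In both inequalities $\theta$ may be replaced by any upper bound, such as Eq.~(\ref{theta}).

Positivity alone gives the case $b=a$. The additional term $(1-\theta)(b-a)$ cannot be multiplied by any constant larger than one. Indeed, take no quarks at $Q_1$ and a constant $G^N$ below $X=1$. Let $R_g(xe^u)$ equal $a$ for $u<1$ and $a+d$ for $u>1$, so that $b=a+d(\ell-1)/\ell$ is admissible with $\epsilon=0$. To first order in $t$, the true increase of $R_g$ is $td\int_1^\ell p_{gg}\,du$. The guaranteed increase is $td\,(1-1/\ell)\int_0^\ell h\,du$. Their ratio tends to one as $\ell\to\infty$.

Evolution also cannot remove too much shadowing. Suppose that $[G^A-aG^N](xe^u)\le\sigma u\,G^N(x)$ at $Q_1$ for all $u\ge0$. Applying Eqs.~(\ref{dec}) and (\ref{B}) to $F_j^A-aF_j^N$ gives
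\begin{equation}
R_g(x,Q_2)\le a+\frac{\sigma\bar u\,e^{-\kappa t}G^N(x,Q_1)+\sum_jc_j\big(B*[F_j^A-aF_j^N]_+\big)(x)}{G^N(x,Q_2)}\,. \label{limit}
\end{equation}

We now return to the cross sections. Let $x_-$ be the lower edge of the $\Upsilon$ window. Suppose that at $Q_1$ every parton ratio above $x_-$ is at least $S_A^\psi$, as is expected at forward rapidity, where the $J/\psi$ probes deeper shadowing. Let $b$ be the infimum of $\bar R_g$ and $\bar R_q$ above $x_-$. It is at least $S_A^\psi$, because these ratios are averages of the local ones. Positivity \cite{pos}, applied to each $f_j^A-S_A^\psi f_j^N$, gives $S_{q\bar q}\ge S_A^\psi$ for the $\Upsilon$. Equations (\ref{S}) and (\ref{low}) then yield
\begin{equation}
S_A^\Upsilon-S_A^\psi\ \ge\ (1-f)(1-\theta)\,(b-S_A^\psi)\,, \label{gap}
\end{equation}
where $f$ refers to the $\Upsilon$ and $\theta$ is maximized over its window. This is the hierarchy of Ref.~\cite{LV}, with a guaranteed gap and without a model of shadowing. When gluon fusion dominates, $\bar R_g$ is itself an average of the $J/\psi$ ratio over more backward rapidities. In nucleus--nucleus collisions the gluon fusion term contains one ratio for each nucleus, and nonnegative bounds on the two multiply.

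Antishadowing is governed by Eq.~(\ref{up}). Let $1+\Delta$ be the height of the gluon peak at $Q_1$, and let $1+\bar\Delta$, with $\bar\Delta\le\Delta$, bound the two number ratios above $x$. Then
\begin{equation}
R_g(x,Q_2)-1\le\Delta-(1-\theta)(\Delta-\bar\Delta)+\epsilon'\,,
\end{equation}
where $\epsilon'$ accounts for any region, such as the Fermi motion tail, in which these two bounds are exceeded. The number ratios average the peak with the EMC region, which makes $\bar\Delta<\Delta$ the expected case. Local quark ratios do not enter, so the conclusion holds even where the quarks are more enhanced than the gluons.

A closed-form example shows how restrictive the bounds are. We take $n_f=4$ and $t=0.08$, corresponding to $\alpha_s(m_\psi)\simeq0.27$. Then $e^{-\kappa t}=0.686$, $\bar u=0.181$, $c_g=0.770$ and $c_q=0.499$. With $Y=\ln(1/x)$ and $X=1$, let the distributions at $Q_1$ be, up to normalization,
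\begin{equation}
G^N=Y^2\,,\qquad F_q^N=\tfrac13Y^2\,,\qquad R_g=R_q=1-\sigma(Y-3)\,.
\end{equation}
The momentum sum rule, $\int dY\,e^{-Y}Y^2(R-1)=0$, fixes the crossover at $Y=3$, or $x\simeq0.05$. We keep only gluon fusion and neglect the widths of the mass windows. Place the $\Upsilon$ at $Y=9$, which is $y\simeq2.2$ at $\sqrt s=8.16$ TeV. At the same rapidity the $J/\psi$ has $Y=9+\ln(m_\Upsilon/m_\psi)=10.12$, so $1-S_A^\psi=7.12\sigma$. The number ratios are $1-\sigma(3Y/4-3)$. We may thus take $a=1-6\sigma$ and $b=1-3.75\sigma$, with $\epsilon=0$.

To bound $\theta$, drop the quark terms of the series and use $h\ge6\varphi_0$. This gives
\begin{equation}
G^N(x,Q_2)\ge T_t*\Phi\ge e^{-\kappa t}\,\Phi(Y-\bar u)\,,\qquad
\Phi(Y)=Y^2\sum_{k\ge0}\frac{2\,(6\varphi_0tY)^k}{k!\,(k+2)!}\,.
\end{equation}
The second step is Jensen's inequality, since $\Phi$, extended by zero to $Y<0$, is convex. At $Y=9$ we have $\Phi(Y-\bar u)>2.86\,Y^2$, so $\theta<0.35$, and Eq.~(\ref{low}) gives $1-S_A^\Upsilon\le4.54\sigma$. For Eq.~(\ref{limit}) we need
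\begin{equation}
\int_0^Ydu\,B(u)\,u\,(Y-u)^2=Y^3\sum_{k\ge1}\frac{2\,(6tY)^k}{(k-1)!\,(k+3)!}<0.81\,Y^3\,,
\end{equation}
which gives $1-S_A^\Upsilon\ge2.45\sigma$. Together,
\begin{equation}
0.34\ \le\ \frac{1-S_A^\Upsilon}{1-S_A^\psi}\ \le\ 0.64\,.
\end{equation}
Positivity alone gives an upper limit of $0.84$, all of it due to the shift in $x_2$. For $S_A^\psi=0.60$ the bounds are $0.74\le S_A^\Upsilon\le0.87$. Now delete all nuclear gluons above $x=0.5$. Then $\epsilon_0<0.49$ and $\epsilon_g<0.14$, while $B(9)=2.6$, so the lower bound moves by less than $0.004$. These numbers illustrate the inequalities and are not a fit to data.

Finally, models of shadowing specify the ratio at a scale $Q_0$ below both quarkonium masses, and one may ask whether its shape survives up to $Q_1$. We answer this for the evolution considered in Ref.~\cite{LC}, with the quark term dropped, here at leading order. Define, from Eq.~(\ref{slope}),
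\begin{equation}
\lambda_*=\max_u\frac{d\ln p_{gg}}{du}\simeq0.068\,, \label{lam}
\end{equation}
which is attained near $z=1/8$. Assume that at $Q_0$ the function $x^{\lambda_*}G^N$ is nonincreasing in $x$, and that $\min(R_g,r)$ is nondecreasing in $x$ for some level $r$. Above that level, antishadowing and the EMC effect may have any shape. Then, for all $Q\ge Q_0$, {\em $\min(R_g,r)$ is nondecreasing in both $x$ and $Q$.}

The proof compares jump rates, as for monotone Markov chains \cite{Daley}. Up to a normalization that cancels in $R_g$, the evolution is the limit of repeated steps $G\to\tilde G=G+\tau\,p*G$, with $p=\min(p_{gg},M)$, as $\tau\to0$ and then $M\to\infty$. It suffices to treat one step. The step preserves the condition on $G^N$, and that condition gives $p*G^N\le WG^N$ with $W=M/\lambda_*$. We take $\tau W\le1/2$. If $c=\min(R_g(x),r)$, then $G^A-cG^N\ge0$ at all $x'\ge x$. Hence $\tilde R_g(x)\ge c$, which is the monotonicity in $Q$.

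For the monotonicity in $x$, take $x<\xi<1$. If $R_g(\xi)\ge r$, then $\tilde R_g(\xi)\ge r$ and there is nothing to prove. Otherwise $c=R_g(x)\le R_g(\xi)<r$. Put $D=G^A-cG^N$, which vanishes at $x$ and is nonnegative above it, so that
\begin{equation}
\tilde R_g(x)-c=\tau\,(p*D)(x)/\tilde G^N(x)\,.
\end{equation}
Split the convolution at $x'=\xi$. Below $\xi$ we have $D\le[R_g(\xi)-c]\,G^N$, and this part contributes at most $\tau W[R_g(\xi)-c]$. Above $\xi$ we use
\begin{equation}
p\big(\ln(x'/x)\big)\le(\xi/x)^{\lambda_*}\,p\big(\ln(x'/\xi)\big)\,,\qquad
\tilde G^N(x)\ge(\xi/x)^{\lambda_*}\,\tilde G^N(\xi)\,.
\end{equation}
This part therefore contributes at most $Z=\tau\,(p*D)(\xi)/\tilde G^N(\xi)$. On the other hand,
\begin{equation}
\tilde R_g(\xi)-c\ \ge\ \frac{R_g(\xi)-c}{1+\tau W}+Z\,.
\end{equation}
Since $\tau W\le1/(1+\tau W)$, we conclude that $\tilde R_g(x)\le\tilde R_g(\xi)$.

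The exponent is sharp. Take $G^N=x^{-\lambda}$ below $X=1$, with $\lambda<\lambda_*$. Let $R_g$ equal $a<r$ except in a thin layer $0<Y<\nu$, where it equals $r$. To lowest order in $t$ and $\nu$, the evolved ratio outside the layer is $a+t\nu(r-a)\,p_{gg}(Y)\,e^{-\lambda Y}$. This decreases with $x$ near $x=1/8$, so monotonicity is lost.

The threshold lies well below the exponents $\lambda\sim0.2$--$0.3$ typical of the nucleon gluon at a few GeV. When it is met, purely gluonic evolution gives $S_A^\Upsilon\ge S_A^\psi$ in gluon fusion whenever the $J/\psi$ window lies where $R_g<r$. This holds for every input of the stated shape and every choice $Q_2\ge Q_1\ge Q_0$. We have not proved this persistence of shape with quark mixing. Equations (\ref{low})--(\ref{gap}), whose assumptions are made at $Q_1$, do not rely on it.

We have shown that the weaker nuclear modification of the $\Upsilon$ follows from the structure of the evolution kernel, and we have bounded it from both sides for arbitrary nuclear distributions. A fraction $1-\theta$ of the gluons at the $\Upsilon$ scale, at least $65\%$ in our example at LHC energies, carries only the modification of the integrated parton numbers at the $J/\psi$ scale.

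The bounds do not replace next-to-leading order fits in numerical precision. A higher-order correction $\delta E_{gj}$ to the evolution operator adds $\sum_j\delta E_{gj}*(F_j^A-bF_j^N)/G^N(x,Q_2)$ to the right side of Eq.~(\ref{low}), and we have not bounded this term. At leading order, no change of nuclear parametrization that respects the stated conditions can evade the bounds. A measured violation would therefore point to higher orders or to an effect other than leading-twist shadowing.

\end{document}
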